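# Uniform Analytic Approximation with Proven Error Bounds for Fourier Modes of Post-Newtonian Eccentric Waveforms

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct an explicit approximation to the integrals that make up the Fourier modes of post-Newtonian eccentric waveforms, and we prove a bound on its error. The existing analytic approximation is a fit with an empirical error of $10^{-3}$, usable for harmonics $p\le200$ and eccentricities $e\le0.9$. Ours is a sum of elementary functions with no fitted coefficients, and it holds for every $p\ge1$ and every $0<e<1$. It reaches any tolerance $\epsilon$ with $O(\ln^2(1/\epsilon))$ terms, uniformly in $p$ and $e$. The error is measured against an explicit envelope that carries the exact exponential decay in $p$. For the family $\mathrm J_{(p,a,0)}$ with $a\ge0$ we also bound the relative error. The same formula and envelope bound apply to parabolic and hyperbolic orbits. A variant sums all harmonics in closed form, both in the waveform and in the tail enhancement functions.

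## I. Introduction

Gravitational waves from compact binaries have been observed routinely since 2015 [1]. Future low-frequency detectors will see these systems before radiation has circularized them, so templates will be needed at large eccentricity. The radiation is then spread over a number of harmonics that grows like $(1-e)^{-3/2}$.

Current models obtain the harmonics from small-eccentricity expansions [2], from Bessel series [3], or by sampling the orbit, which requires more nodes as the harmonic number grows [4]. Airy-type asymptotics have been developed for Keplerian Fourier integrals [5] and for the tail fluxes [6], with accuracy assessed numerically.

Liu and Cao reduced the modes through third post-Newtonian (3PN) order to a family of "PN-elliptic" integrals [7]. In Ref. [8] they combined the expansions of these integrals at $e\to0$ and $e\to1$ with fitted polynomials. Their approximation has a measured error below $10^{-3}$ for $p\le200$, which supports waveforms up to $e\simeq0.9$. They named the growing number of harmonics and the passage through $e=1$ as remaining obstacles.

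In this work we remove the limits on $p$, $e$ and the tolerance, and we replace the measured error by a proven one. The main result is the approximation (23), with the error bounds (25) and (26) and the term count (27).

The general tools are known. They are contour deformation for Kepler integrals [9], the trapezoidal rule on hyperbolic contours [10,11], and exponential sums obtained by quadrature [12]. Quadratures for coalescing saddle points were given in Refs. [13,14]. Analytic continuation between bound and scattering waveforms was studied in Refs. [15,16]. Our contribution is one contour with estimates that are uniform over the whole parameter range. The difficulty is that the amplitude has a pole or branch point exactly at the saddle point, and that this point pinches the real orbit as $e\to1$.

Section II reviews the integrals, and Sec. III derives the contour estimates. Section IV gives the approximation, and Sec. V applies it to the enhancement functions.

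## II. Review of the Fourier modes of post-Newtonian eccentric waveforms

Let $\chi$ and $f$ be the eccentric and true anomalies. Write $l=\chi-e\sin\chi$, $R=1-e\cos\chi$, $\delta_\chi=f-\chi$ and $\Delta_e=\sqrt{1-e^2}$. The PN-elliptic integrals are

$$
\mathrm J_{(p,a,b)}=\frac1{2\pi}\int_{-\pi}^{\pi}\frac{(i\delta_\chi)^b}{R^a}\,\mathrm e^{ipl}\,d\chi , \tag{1}
$$

and $\mathrm K_{(p,a,b)}$, which has an extra factor $\ln R$. The 3PN modes involve $-4\le a\le14$ and $b\le3$, together with the derivatives $\partial_e\mathrm J_{(p,1,b)}$ [8]. Negative $p$ follows by parity, so we take $p\ge1$.

We use variables that stay regular at $e=1$. Let $x$ be the separation in units of the periastron distance. Let $\tau$ be the time from periastron, in units of the inverse angular velocity there. Every Keplerian orbit with $e>0$ then obeys

$$
x^2\dot x^2=(x-1)(1-\kappa x),\qquad \dot f=x^{-2},\qquad \kappa:=\frac{1-e}{1+e}\in(-1,1). \tag{2}
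$$

For $e<1$ we have $R=(1-e)x$, $d\chi=\sqrt\kappa\,d\tau/x$ and $l=\omega_0\tau$. Here $\omega_0=(1-e)\sqrt\kappa$, so that $\kappa^{3/2}\le\omega_0\le1$.

On the $x$ plane cut along $(-\infty,0]$ and $[1,\infty)$ we define, with principal branches,

$$
D=\sqrt{1-x}\,\sqrt{1-\kappa x},\qquad q=\frac{\sqrt{1-x}}{\sqrt{1-\kappa x}},\qquad \gamma=\sqrt{\max(\kappa,0)}, \tag{3}
$$

$$
T=\int_1^x\frac{x\,dx}{D}=\frac1\kappa\left[D-(1+\kappa)\frac{\operatorname{artanh}(\sqrt\kappa\,q)}{\sqrt\kappa}\right],\qquad
L=2\operatorname{artanh}(\gamma q)-2\operatorname{artanh}q . \tag{4}
$$

At $\kappa=0$ the limit is $T=-2q+2q^3/3$. Since $q^2$ is nonreal whenever $x$ is, we have $\operatorname{Re}q>0$ and all these functions are analytic on the cut plane. We set $\tau_0=-T(0)>0$.

The upper and lower sides of the cut $x>1$ describe outgoing and incoming motion. On the orbit, $q=-i\tan(f/2)$, $T=i\tau$ and $D=-ix\dot x$. Also $L=i\delta_\chi$ for $e<1$, and $L=if$ for $e\ge1$.

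We study

$$
\mathcal I[F]=\frac1{2\pi}\int F\,\mathrm e^{i\Omega\tau}\frac{d\tau}{x},\qquad F=x^{-a}L^b(\ln x)^cD^d, \tag{5}
$$

where $a$ is any integer, $b$ and $c$ are nonnegative integers, and $d\in\{0,1\}$.

- For $e<1$, the integral covers one period and $\Omega=p\omega_0$.
- For $e\ge1$, it covers the whole orbit and $\Omega>0$ is arbitrary. It is defined with a convergence factor $\mathrm e^{-\varepsilon x}$, $\varepsilon\to0^+$.

This class contains all the integrals above:

$$
\begin{aligned}
\mathrm J_{(p,a,b)}&=\sqrt\kappa\,(1-e)^{-a}\,\mathcal I[x^{-a}L^b],\\
\mathrm K_{(p,a,b)}&=\ln(1-e)\,\mathrm J_{(p,a,b)}+\sqrt\kappa\,(1-e)^{-a}\,\mathcal I[x^{-a}L^b\ln x],\\
\partial_e\mathrm J_{(p,a,b)}&=\frac{\sqrt\kappa}{e(1-e)^{a+1}}\,\mathcal I\Big[x^{-a-1}\big\{a(1-R)L^b-bDL^{b-1}+(1+e)\Omega xDL^b\big\}\Big].
\end{aligned} \tag{6}
$$

The last line uses $e\sin\chi=i\Delta_eD$, and $\partial_e\delta_\chi=\sin\chi/(\Delta_eR)$ at fixed $\chi$.

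## III. Uniform contour representation of PN-elliptic integrals

### A. The contour

For $0<\rho\le1$ and $\zeta=t+i\theta$ with $0<\theta\le35^\circ$, put

$$
x=1-y^2,\qquad y=1-\rho-i\rho\sinh\zeta . \tag{7}
$$

We write $u=\rho\cosh t$. A bar denotes the maximum with one, so $\bar u=\max(1,u)$. The map $t\to-t$ conjugates $x$, so it suffices to make estimates for $t\ge0$.

We have $y=y_1-iy_2$, with $y_1=1-\rho+u\sin\theta$ and $y_2=\rho\sinh t\cos\theta$. Hence

$$
y_1\ge\sin\theta,\qquad y_2\tan\theta\le y_1\le1+y_2\tan\theta . \tag{8}
$$

Thus $\sqrt{1-x}=y$, with $\operatorname{Im}x>0$ for $t>0$ and $0<x<1$ for $t=0$. The contour stays in the cut plane. Furthermore,

$$
(1-\sin\theta)\,u\bar u\le|x|\le3u\bar u,\qquad |y|\le2\bar u,\qquad |1-\kappa x|\ge\sin^2\theta . \tag{9}
$$

To see the first two, use $|1\pm i\sinh\zeta|=\cosh t\mp\sin\theta$. This gives $|1-y|=u-\rho\sin\theta$ and $|1+y|\le2+u$. It also gives $|1+y|\ge|y-1+2\rho|\ge u$, and clearly $|1+y|\ge1$.

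For the third bound with $\kappa\ge0$, Eq. (8) gives

$$
\operatorname{Re}\big[(1-\kappa x)y^*/|y|\big]=(1-\kappa)\,y_1/|y|+\kappa\, y_1|y|\ge\sin^2\theta .
$$

For $\kappa<0$, Eq. (8) gives $\arg x\le\arg(1-y)\le90^\circ+\theta$. Therefore $|1-\kappa x|\ge\cos\theta\ge\sin^2\theta$.

### B. Decay of the phase factor

Since $dT/d\zeta=2i\rho x\cosh\zeta/\sqrt{1-\kappa x}$,

$$
-\partial_t\operatorname{Re}T=\frac{2\rho|x||\cosh\zeta|}{|1-\kappa x|^{1/2}}\sin(\alpha+\beta), \tag{10}
$$

where $\beta=\arg\cosh\zeta\in[0,\theta]$ and $\alpha=\arg x-\tfrac12\arg(1-\kappa x)$.

The angle $\alpha$ is nonnegative, because $\arg(1-\kappa x)\le\arg x$. It increases with $\kappa$, so it is at most its value at $\kappa=1$, which is $\alpha_1=\arg(1/y-y)$.

If $|y|\le1$, then $\alpha_1\le90^\circ$. Otherwise let $k=\tan35^\circ$. The second expression below increases with $y_1$, and $y_1\le1+ky_2$, so

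$$
\tan(\alpha_1-90^\circ)=\frac{y_1}{y_2}\frac{|y|^2-1}{|y|^2+1}
\le k+\frac{(1+k^2)y_2}{2+2ky_2+(1+k^2)y_2^2}
\le k+\frac{1+k^2}{2k+2\sqrt{2(1+k^2)}}<1.01 . \tag{11}
$$

Hence $0\le\alpha\le135.3^\circ$, and $\sin(\alpha+\beta)\ge\min\{\sin\beta,\sin(44.7^\circ-\theta)\}$.

Now use $|\cosh\zeta|\sin\beta=\sinh t\sin\theta$, $|\cosh\zeta|\ge\sinh t$ and Eq. (9). With $s_\theta=\min\{\sin\theta,\sin(44.7^\circ-\theta)\}$, we obtain

$$
-\frac{d\operatorname{Re}T}{du}\ge\frac{2s_\theta|x|}{\sqrt{1+|\kappa||x|}}\ge\frac{2s_\theta(1-\sin\theta)\,u}{\sqrt{\bar u^{-2}+|\kappa|}} . \tag{12}
$$

In particular, $\operatorname{Re}T$ decreases from its value $T_{\rm v}<0$ at the vertex $t=0$. Its decay scale is

$$
U=\begin{cases}\Omega^{-1/2},&\Omega\ge1,\\ \max\{\Omega^{-1/3},\,|\kappa|^{1/4}\Omega^{-1/2}\},&\Omega<1.\end{cases} \tag{13}
$$

For bound orbits $\Omega\ge\kappa^{3/2}$. The second line then equals $\Omega^{-1/3}$, and $\kappa U^2\le1$ in both cases.

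The number $U$ satisfies $\bar U^{-2}+|\kappa|\le2\Omega^2U^4$, and so does any larger number. If $U\ge\rho$, integrating Eq. (12) from $u=U$ gives

$$
|\mathrm e^{\Omega T}|\le \mathrm e^{\Omega T_{\rm v}}\exp\!\big[-\lambda_\theta\,(u^2/U^2-1)_+\big],\qquad \lambda_\theta=\frac{s_\theta(1-\sin\theta)}{\sqrt2}, \tag{14}
$$

where $(\cdot)_+$ is the positive part. With $\bar U$ in place of $U$, this holds for every $\rho$.

The two branches of $\lambda_\theta$ have no interior minimum on $5^\circ\le\theta\le35^\circ$. The endpoint values are $0.056$ and $0.0508$, so $\lambda_\theta\ge1/20$ on this range. On the central line $\theta=20^\circ$ we have $\lambda_\theta>3/20$.

### C. Deformation of the orbit integral

We now show that, for $5^\circ\le\theta\le35^\circ$ and $0<\rho\le1$,

$$
\mathcal I[F]=\frac1{2\pi i}\int F\,\mathrm e^{\Omega T}\frac{dx}{D}=\int_{-\infty}^{\infty}g(t+i\theta)\,dt,\qquad
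g(\zeta)=\frac{\rho\cosh\zeta}{\pi\sqrt{1-\kappa x}}\,F(x)\,\mathrm e^{\Omega T(x)} . \tag{15}
$$

Take first $\rho=1$, so that $x=\cosh^2\zeta$, and insert the factor $\mathrm e^{-\varepsilon x}$. For $e\ge1$, the line $\theta=0^+$ is the real orbit, and Eq. (15) there is Eq. (5).

For $e<1$, this line also covers both sides of $x>1/\kappa$, in opposite directions. There $D$ and $L$ agree on the two sides, while $T$ differs by $2\pi i/\omega_0$. The two extra pieces cancel because $p$ is an integer. The singularities at $x=1/\kappa$ are integrable.

In the strip $0<\theta\le35^\circ$ we have $\operatorname{Re}T\le0$ and $\operatorname{Re}x=(1+\cosh2t\cos2\theta)/2$. The remaining factors grow at most like a power of $|x|$. We may therefore shift the line, and then let $\varepsilon\to0$ by Eq. (14). Finally, changing $\rho$ moves the contour within the cut plane, and Eq. (14) controls its ends. This proves Eq. (15).

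### D. Bound on the integrand

From now on $5^\circ\le\theta\le35^\circ$, and we choose $\rho=(1+\Omega)^{-1/2}$. On $0<x<1$ we have $D\ge1-x$, and at the vertex $1-y\le\rho$. Substituting $x=v(2-v)$ gives

$$
\Omega(T_{\rm v}+\tau_0)\le\Omega\int_0^\rho\frac{2v(2-v)}{1-v}\,dv\le\Omega\rho^2\Big(1+\frac1{1-\rho}\Big)=2+\rho-\rho^2\le\frac94 . \tag{16}
$$

This choice keeps the contour at a distance of order $\rho$ from the singular saddle $x=0$, at a cost of only a factor $\mathrm e^{9/4}$.

Next we define a central scale $u_{\rm c}$, a size $S$ and a constant $B$. With $\nu=1-a+d/2$,

$$
(u_{\rm c},\,S,\,B)=\begin{cases}
\big(\rho,\ \rho^{1-a},\ 3(5/2)^a\big),& a>d,\\
\big(\rho,\ U/\rho,\ 15/2\big),& a=d=1,\\
\big(U,\ U^{1-a}\bar U^{d-a},\ 3^{-a}(8\nu)^\nu\big),& a\le0 .
\end{cases} \tag{17}
$$

The envelope of the integral is

$$
\mathcal E=\mathrm e^{-\Omega\tau_0}\,S\,(1+|\ln\rho|)^b\,(1+|\ln u_{\rm c}|)^c . \tag{18}
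$$

Let $s=u/u_{\rm c}$ and $\mathcal G=\exp[-(u^2/U^2-1)_+/20]$. We claim that

$$
u\,\bar u^d\,|x|^{-a}\,\mathcal G\le BS\min(s,1/s). \tag{19}
$$

By Eq. (9), $\tfrac25u\bar u\le|x|\le3u\bar u$. It is therefore enough to bound $P=u^{1-a}\bar u^{d-a}\mathcal G$.

- For $a\ge1$ we have $s\ge1$, $u^{1-a}\le\rho^{1-a}$ and $\mathcal G\le2.1\,U/u$. This settles $a=d=1$. It also settles $a>d$ with $\Omega\ge1$, where $U\le\sqrt2\rho$.
- For $a>d$ and $\Omega<1$, use instead $\bar u^{d-a}\le1/u\le\sqrt2/s$.
- For $a\le0$ and $s\le1$, we have $P\le sS$. For $s\ge1$, we have $sP/S\le s^{2\nu}\mathrm e^{-(s^2-1)/20}\le(8\nu)^\nu$.

The logarithmic factors are bounded in Appendix A:

$$
\frac{|L|}{1+|\ln\rho|}\le6+2|\ln s|,\qquad \frac{|\ln x|}{1+|\ln u_{\rm c}|}\le6+2|\ln s| . \tag{20}
$$

We also have $\rho|\cosh\zeta|\le u$, and Eq. (9) gives $|D|^d|1-\kappa x|^{-1/2}\le\bar u^d/\sin5^\circ$. Put $n=b+c$. Since $\mathrm e^{9/4}/(\pi\sin5^\circ)<35$,

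$$
|g|\le35B\mathcal E\,(6+2|\ln s|)^n\mathrm e^{-|\ln s|}\le35B\mathcal E\,(4n+2)^n\mathrm e^{-|\ln s|/2}.
$$

Define $t_{\rm c}\ge0$ by $\rho\cosh t_{\rm c}=u_{\rm c}$. Then $|\ln s|\ge\big||t|-t_{\rm c}\big|-\ln2$, and we arrive at

$$
|g(t+i\theta)|\le M\,\mathrm e^{-\left||t|-t_{\rm c}\right|/2},\qquad M=50B(4n+2)^n\,\mathcal E . \tag{21}
$$

### E. Cross-check in two limits

Let $\Omega\to\infty$ at fixed $\zeta$. Uniformly in $e$, we have $x/\rho\to w=2(1+i\sinh\zeta)$, $D\to1$ and $\Omega(T+\tau_0)\to w^2/2$. Both $L/\ln\rho$ and $\ln x/\ln\rho$ tend to one. Dominated convergence, using Eq. (21), and Hankel's formula give

$$
\frac{\mathcal I[F]}{\mathcal E}\longrightarrow\frac{(-1)^n}{2\pi i}\int w^{-a}\mathrm e^{w^2/2}dw=\frac{(-1)^n\,2^{-(a+1)/2}}{\Gamma\big(\frac{a+1}2\big)} . \tag{22}
$$

For $F=1$ this is Carlini's formula for $J_p(pe)$ [9]. The limit is nonzero for all $a\ge0$, so at high frequency $\mathcal E$ is the true size of these integrals, up to a constant.

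Now let $e\to1$ at fixed $p$, with $a\ge1$ and $d=0$. Then $\mathcal E\to1$, and Eq. (5) tends to

$$
\frac1{2\pi}\int_{-\pi}^\pi x^{1-a}(if)^b(\ln x)^c\,df,\qquad x=\sec^2(f/2).
$$

This is nonzero for even $b$. It yields

$$
\Delta_e\mathrm J_{(p,1,2)}\to-\frac{\pi^2}{3},\qquad \Delta_e^3\mathrm J_{(p,2,2)}\to2-\frac{\pi^2}{3},\qquad \Delta_e\mathrm K_{(p,1,0)}\simeq\ln(2\Delta_e^2),
$$

all in agreement with Ref. [8].

## IV. Analytic approximation

Choose an accuracy parameter $\Lambda\ge4$. With $g$ from Eq. (15) and $\rho=(1+\Omega)^{-1/2}$, our approximation is

$$
\boxed{\ \mathcal I_\Lambda[F]=2h\operatorname{Re}\sum_j g\Big(t_j+\frac{i\pi}{9}\Big),\qquad t_j=\Big(j-\frac12\Big)h,\qquad h=\frac{\pi^2}{6\Lambda}.\ } \tag{23}
$$

The sum runs over the integers $j\ge1$ that satisfy

$$
\rho\cosh t_j<U\sqrt{1+10\Lambda}\qquad\text{and}\qquad|t_j-t_{\rm c}|\le2\Lambda . \tag{24}
$$

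The error bounds below remain valid if further nodes are kept.

### 1. Accuracy

We use Theorem 5.1 of Ref. [11]. Suppose a function is analytic in a strip of half-width $\delta$ and tends to zero uniformly at its ends. Suppose also that the integral of its modulus is at most $M'$ on every horizontal line. Then the infinite trapezoidal sum with step $h$ on the central line has error at most $2M'/(\mathrm e^{2\pi\delta/h}-1)$.

Here $\delta=\pi/12$, so $2\pi\delta/h=\Lambda$, and Eq. (21) gives $M'=8M$. There are three sources of error.

- Discretization contributes at most $16M/(\mathrm e^\Lambda-1)$.
- Nodes that violate the first condition in Eq. (24) contribute at most $2(4+h)M\mathrm e^{-\Lambda}$. Indeed, Eq. (21) used only $1/20$ of the exponent $\lambda_\theta>3/20$. The remaining $1/10$ supplies a factor $\mathrm e^{-\Lambda}$ at these nodes.
- Nodes that violate the second condition form at most four geometric tails. They contribute at most $4(2+h)M\mathrm e^{-\Lambda}$.

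For $\Lambda\ge4$ the total is below $35M\mathrm e^{-\Lambda}$. We have proved that

$$
\boxed{\ \big|\mathcal I[F]-\mathcal I_\Lambda[F]\big|\le C\,\mathcal E\,\mathrm e^{-\Lambda},\qquad C=1750\,B\,(4n+2)^n .\ } \tag{25}
$$

This holds for all $p\ge1$ when $0<e<1$, and for all $\Omega>0$ when $e\ge1$. The constant $C$ depends only on the exponents $a,b,c,d$. Through Eq. (6), the bound covers every integral approximated in Ref. [8].

For $F=x^{-a}$ with $a\ge0$ and $e<1$, Appendix B shows that $\mathcal E\le G_a\,\mathcal I[x^{-a}]$. Hence, for all $p\ge1$ and $0<e<1$,

$$
\boxed{\ \left|\frac{\mathrm J^{\rm approx}_{(p,a,0)}}{\mathrm J_{(p,a,0)}}-1\right|\le C\,G_a\,\mathrm e^{-\Lambda},\qquad G_a=10\cdot2^{(a-1)/2}(a-1)!!\ .\ } \tag{26}
$$

For the other amplitudes with $a\ge0$, Eq. (22) turns Eq. (25) into a uniform relative bound once $\Omega$ exceeds a threshold independent of $e$.

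Some integrals have zeros, where relative error has no meaning. For example, Sec. III E shows that $\mathrm J_{(p,2,2)}$ changes sign as a function of $e$ when $p$ is large. Away from a zero, the relative error is certified by the computed value. With $E=C\mathcal E\mathrm e^{-\Lambda}<|\mathcal I_\Lambda|$, it is at most $E/(|\mathcal I_\Lambda|-E)$. Increasing $\Lambda$ therefore attains any relative tolerance wherever the integral is nonzero.

### 2. Computational cost

The second condition in Eq. (24) bounds the number $N$ of terms by

$$
N\le1+\frac{24}{\pi^2}\Lambda^2 . \tag{27}
$$

Taking $\Lambda=\ln(C/\epsilon)$ in Eq. (25), or $\Lambda=\ln(CG_a/\epsilon)$ in Eq. (26), gives $N=O(\ln^2(1/\epsilon))$ uniformly in frequency and eccentricity.

In practice the first condition is much stronger. For bound orbits $(2U/\rho)^2\le8\omega_0^{-2/3}<11/(1-e)$. So, for every $p$,

$$
N\le1+\frac{3\Lambda}{\pi^2}\ln\frac{11(1+10\Lambda)}{1-e}. \tag{28}
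$$

If $\Omega\ge1$, the factor $11/(1-e)$ can be replaced by $8$. The table evaluates Eqs. (26) and (28). Its last four columns are upper bounds on $N$, with no upper limit on $p$.

| $\Lambda$ | Guaranteed relative error of $\mathrm J_{(p,a,0)}$, $a\ge0$ | $\Omega\ge1$ | $e\le0.9$ | $e\le0.999$ | $e\le1-10^{-6}$ |
|---|---|---|---|---|---|
| 20 | $10^{-3}$ for $a\le2$ | 45 | 61 | 89 | 131 |
| 47 | $2\times10^{-15}$ for $a\le2$, and $10^{-3}$ for $a\le14$ | 118 | 156 | 221 | 320 |

If only the first condition is imposed, the nodes do not depend on $F$. All integrals at given $(p,e)$ then share the same square roots, logarithms and exponentials. Raising $b$ costs one multiplication per node, whereas in Ref. [7] it adds a nested sum.

### 3. Waveform calculation

For bound orbits, the sum over harmonics can be done in closed form if the contour does not depend on $p$. Take $\rho=1$, $\zeta_j=t_j+i\pi/9$ and $x_j=\cosh^2\zeta_j$. Keep all $j\in\mathbb Z$ with $\cosh t_j<\omega_0^{-1/3}\sqrt{1+10\Lambda}$. These nodes form $N$ conjugate pairs, with $N$ bounded by Eq. (28). The approximation becomes

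$$
\mathcal I^{\rm fix}_\Lambda[F]=\sum_jw_jQ_j^{\,p},\qquad w_j=\frac{hF(x_j)\cosh\zeta_j}{\pi\sqrt{1-\kappa x_j}},\qquad Q_j=\mathrm e^{\omega_0T(x_j)},\qquad |Q_j|<1 . \tag{29}
$$

The proof of Eq. (25) carries over with $\bar U$ in place of $U$ and two changes. First, for $a>d$, Eq. (19) follows directly from $\bar u^{d-a}\le1/u=1/s$. Second, Eq. (16) is replaced by

$$
T_{\rm v}\le-\int_0^{\sin5^\circ}2(1-y^2)\,dy<-\frac16 .
$$

Assume $c=0$ or $a\ge1$, which includes the whole 3PN list. Then, for all $p\ge1$,

$$
\big|\mathcal I[F]-\mathcal I^{\rm fix}_\Lambda[F]\big|\le C\,\mathrm e^{-\Lambda}\,\mathrm e^{-\Omega/6}\max(1,\Omega^{-\mu}). \tag{30}
$$

Here $\mu=0$, $1/3$ and $(1+d-2a)/3$ in the three cases of Eq. (17). By Eq. (21), the same expression without $\mathrm e^{-\Lambda}$ bounds $|\mathcal I[F]|$.

If $m>\mu-1$, the function $\Omega^m\mathrm e^{-\Omega/6}\max(1,\Omega^{-\mu})$ has a decreasing integrable majorant on $\Omega>0$. Its sum over $\Omega=p\omega_0$, multiplied by $\omega_0$, is then bounded independently of $e$. Summing Eq. (29) gives

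$$
\omega_0\sum_{p=1}^\infty\Omega^m\,\mathcal I[F]\,\mathrm e^{-ipl}=\omega_0^{m+1}\sum_jw_j\operatorname{Li}_{-m}\!\big(Q_j\mathrm e^{-il}\big)+O(\mathrm e^{-\Lambda}), \tag{31}
$$

uniformly in $l$ and $0<e<1$. If instead $0\le m\le\mu-1$, the same error is reached after increasing $\Lambda$ by $\mu\ln(1/\omega_0)$.

For $m=0$, the left side is the $p>0$ part of the Fourier series of $F/x$. For integer $m\ge0$, the polylogarithm $\operatorname{Li}_{-m}$ is a rational function. The factors $\ln\Omega$ in the tails are produced by $\partial_m$, with the same error estimate.

Thus a sum over roughly $(1-e)^{-3/2}$ harmonics is replaced by a number of terms that is polylogarithmic in $1/(1-e)$.

## V. Eccentricity enhancement functions

The tail enhancement functions are sums of products of two Fourier coefficients, weighted by powers of $p$ [6,8]. Take two amplitudes $F$ and $F'$, with weights $w_j,w'_j$ and exponents $\mu,\mu'$. Apply Eq. (30) to each factor and sum as before. For $m>\mu+\mu'-1$,

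$$
\omega_0\sum_{p=1}^\infty\Omega^m\,\mathcal I[F]\,\mathcal I[F']=\omega_0^{m+1}\sum_{j,j'}w_jw'_{j'}\operatorname{Li}_{-m}(Q_jQ_{j'})+O(\mathrm e^{-\Lambda}), \tag{32}
$$

uniformly in $0<e<1$.

At relative 1PN order, Ref. [8] requires the sums $\sum p^mJ_p(pe)\,\mathrm J_{(p,a,1)}$ with $m\ge4$ and $\sum p^mJ_p'(pe)\,\mathrm J_{(p,a,1)}$ with $m\ge5$, for $-4\le a\le-1$. We have $J_p(pe)=\mathrm J_{(p,0,0)}$ and $J_p'(pe)=-(p/e)\mathrm J_{(p,-2,0)}$, so all of these sums satisfy the condition on $m$.

Reference [8] expands the resulting functions through relative order $\Delta_e^4$. Equation (32) gives finite expressions that converge to the exact sums at every eccentricity below one.

## VI. Summary

We have given an elementary approximation to all PN-elliptic integrals and proved that it converges at a rate independent of the harmonic number and the eccentricity. It needs no fitting, extends through $e=1$, and allows the harmonics to be summed in closed form.

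The result has three limitations.

- A relative bound over the entire bound-orbit domain is proved only for $\mathrm J_{(p,a,0)}$ with $a\ge0$. For the other integrals the uniform bound refers to the envelope, and relative accuracy is certified point by point.
- The bounds assume exact arithmetic, and their constants are not optimized. We report no numerical tests or timings, and the fit of Ref. [8] may be faster within its own range.
- Equations (31) and (32) hold at fixed orbital elements. Resumming the stationary-phase series of a whole inspiral, where each harmonic has its own stationary time, remains open.

## Appendix A: Bounds on the logarithmic factors

The two inverse hyperbolic tangents in $L$ have imaginary parts of the same sign, so $|\operatorname{Im}L|\le\pi$. For the real part we use

$$
1-q^2=\frac{(1-\kappa)x}{1-\kappa x},\qquad 1-\kappa q^2=\frac{1-\kappa}{1-\kappa x}.
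$$

For $\kappa\ge0$ these give $\mathrm e^L=xZ^2$, with $Z=(1+\gamma q)/(1+q)$. Since $\operatorname{Re}q>0$, we have $|1+q|^2\ge|1-q^2|$ and $|1+\gamma q|^2\ge|1-\kappa q^2|$. Also $1-\gamma\le\sqrt{1-\kappa}$. Therefore

$$
|Z|\le\gamma+\frac{1-\gamma}{|1+q|}\le\gamma+\left|\frac{1-\kappa x}{x}\right|^{1/2},\qquad
\frac1{|Z|}\le1+\frac{(1-\gamma)|q|}{|1+\gamma q|}\le1+|1-x|^{1/2},
$$

and so

$$
-\ln\big(2+4/|x|\big)\le\operatorname{Re}L\le\ln\big(4+4\gamma^2|x|\big). \tag{A1}
$$

For $\kappa<0$,

$$
\mathrm e^{-L}=\frac{1+q}{1-q}=\frac{(\sqrt{1-\kappa x}+\sqrt{1-x})^2}{(1-\kappa)x}.
$$

Its modulus lies between $1$ and $2+4/|x|$, so Eq. (A1) holds again.

On the contour, $|x|\ge2\rho/5$. Since $\gamma^2u_{\rm c}\bar u_{\rm c}\le1$, we also have $\gamma^2|x|\le3\bar s^2$. Hence

$$
|L|\le\pi+\max\{\ln(12/\rho),\ \ln16+2|\ln s|\}.
$$

Equation (9) gives $|\ln x|\le\pi+\ln3+2|\ln u_{\rm c}|+2|\ln s|$. These two inequalities imply Eq. (20).

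## Appendix B: Lower bounds for $\mathrm J_{(p,a,0)}$

Let $0<e<1$ and $\hat I_a(\Omega)=\mathrm e^{\Omega\tau_0}\mathcal I[x^{-a}]$. We use the classical steepest-descent path $\chi=\vartheta+i\eta$, with $e\cosh\eta=\vartheta/\sin\vartheta$ and $0<\vartheta<\pi$ (Ref. [9], Sec. 8.5). On this path $l=iH(\vartheta)$ and $R=R_1+iR_2$, where

$$
R_1=1-\vartheta\cot\vartheta,\qquad R_2=\sqrt{\vartheta^2-e^2\sin^2\vartheta},\qquad H'=R_2+R_1^2/R_2,\qquad H(0)=\omega_0\tau_0 .
$$

It gives $J_p(pe)=\pi^{-1}\int_0^\pi\mathrm e^{-pH}d\vartheta>0$.

### 1. The case $a=0$

For $\vartheta\le1$, Taylor expansion gives

$$
R_1\le0.36\,\vartheta^2\le R_2\le\Delta_e\vartheta+\vartheta^2/\sqrt3 .
$$

Thus $H'\le2R_2$ and $H-H(0)\le\Delta_e\vartheta^2+0.385\,\vartheta^3$.

Put $\vartheta=\sqrt\kappa\,Uv$ with $0\le v\le1$. We have $p\Delta_e\kappa U^2=\Omega U^2\le1$ and $p\kappa^{3/2}U^3\le\Omega U^3\le1$. Jensen's inequality then gives

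$$
\hat I_0\ge\frac U\pi\int_0^1\mathrm e^{-v^2-0.385v^3}dv\ge\frac U\pi\,\mathrm e^{-0.43}>\frac U5 . \tag{B1}
$$

### 2. The case $a=1$

Since $dx/(xD)=i\,df$, we can integrate Eq. (15) by parts. The singularity at $x=0$ is then only logarithmic, and $T\sim-x/\sqrt\kappa$ at large $x$. The contour can therefore be moved onto the steepest-descent path and its conjugate. Writing $T=-\tau_0-\sigma$ on the upper branch,

$$
\hat I_1=\frac\Omega\pi\int_0^\infty\mathrm e^{-\Omega\sigma}\operatorname{Re}f\,d\sigma,\qquad 0<\operatorname{Re}f<\pi .
$$

We have $R_1\le R_1^2+\vartheta^2$. For $\vartheta\le1$ this follows from $R_1\le0.36\,\vartheta^2$, and otherwise from $R_1-R_1^2\le1/4$. Together with $R_2\ge\Delta_e\vartheta$, it gives $|R|^2\ge\Delta_e^2R_1$.

The relation $e\cos f=\Delta_e^2/R-1$ now implies $\operatorname{Re}\cos f\le0$. Hence $\operatorname{Re}f\ge\pi/2$, and

$$
\tfrac12\le\hat I_1\le1 . \tag{B2}
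$$

At $p=0$ one has $\hat I_1=1$ directly.

### 3. The case $a\ge2$

The number $\omega_0\mathcal I[x^{-a}]$ is the $p$th Fourier coefficient of $x^{-a-1}$ with respect to $l$. The coefficients of $1/x$ are positive, and so are those of all its positive powers.

The coefficients of $x$ are $-eJ_p'(pe)/[p(1-e)]$ for $p\ge1$. They are negative, because $J_p'>0$ on $(0,p)$ [9]. Thus $\ddot x$ has nonnegative coefficients.

Equation (2) gives $x^{-3}=\tfrac12(1+\kappa)x^{-2}+\ddot x$. Multiplying by $x^{1-a}$ shows that $\hat I_{a+1}\ge\hat I_a/2$ for $a\ge1$. Hence $\hat I_a\ge2^{-a}$.

Next write $x^{-a-3}=x^{-a-1}x^{-2}$ as a convolution, and keep only the indices $1\le p'\le p$. By Eq. (B2),

$$
\hat I_{a+2}(p\omega_0)\ge\frac{\omega_0}2\sum_{p'=1}^p\hat I_a(p'\omega_0). \tag{B3}
$$

With Eq. (B1), this gives $\hat I_2\ge\Omega^{1/2}/10$ for $\Omega\ge1$. For $\Omega<1$ the same bound follows from $\hat I_2\ge1/4$.

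Starting from $a=1$ and $a=2$, we bound the sum in Eq. (B3) below by an integral. Induction gives

$$
\hat I_a\ge\frac{\Omega^{(a-1)/2}}{10\,(a-1)!!},\qquad a\ge1 .
$$

Since $\hat I_a\ge2^{-a}$ and $2^a\le10(a-1)!!$, we may replace $\Omega$ here by $\bar\Omega$. Finally,

$$
\mathrm e^{\Omega\tau_0}\mathcal E=(1+\Omega)^{(a-1)/2}\le(2\bar\Omega)^{(a-1)/2}.
$$

This proves $\mathcal E\le G_a\,\mathcal I[x^{-a}]$ for $a\ge1$. Equation (B1) proves it for $a=0$, with $(-1)!!=1$.
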